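# On rational convex hulls of compact group orbits

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Approximation by polynomials and by rational functions on a compact set $X\subset\mathbb C^n$ is governed by two hulls. The *polynomial convex hull* $p(X)$ consists of all $z$ with $|Q(z)|\le\max_X|Q|$ for every polynomial $Q$. The *rational convex hull* $r(X)\subset p(X)$ consists of all $z$ such that every algebraic hypersurface through $z$ meets $X$. A natural class of sets for which one would like to know these hulls is that of the orbits $M=Ka$ of compact linear groups $K$.

The two hulls behave differently with respect to $K$. The inequalities defining $p(M)$ can be averaged over the group, which turns them into inequalities between covariants. On the other hand, the average of a polynomial without zeros on $M$ may vanish identically. Our objective is to show that $r(M)$ nevertheless has a description in terms of invariant theory, for every compact group and every representation.

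Let us look at a simple case first. The unitary group $\mathrm U(q)\subset\mathbb C^{q\times q}$ is an orbit of $\mathrm U(q)\times\mathrm U(q)$, and its polynomial convex hull is the set of all contractions. The determinant is a semi-invariant. The single function $1/\det$ removes from this hull all points outside $\mathrm U(q)$. We prove that for connected $K$ reciprocals of semi-invariants always account for the whole difference between the two hulls.

Kaup and Zaitsev [9, section 8] used the generic norm of a Jordan algebra in this way to find both hulls for the Shilov boundaries of bounded symmetric domains. In [10] they treated the other orbits of the isotropy groups of these domains. For arbitrary compact linear groups, Gichev and Latypov [6] characterized the polynomially convex orbits. Duval and Sibony [2] proved that a compact totally real submanifold is rationally convex if and only if it is isotropic for some Kähler form. Their criterion does not give the hull when convexity fails. As far as we know, the rational convex hull of a general orbit has not been determined, and it was not known whether it can differ from the polynomial convex hull for semisimple $K$.

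Our main result states: *Let $K$ be connected and let $X$ be a $K$-invariant compact set. If $X$ is connected or $K$ is semisimple, then every rational function without poles on $X$ is a uniform limit on $X$ of rational functions with semi-invariant denominators* (Theorem 3.1). For an orbit $M=Ka$ of a connected group with commutator subgroup $S$ this has the following consequences.

(i) There is an explicit semi-invariant $N_a$ such that
$$r(M)=\{z\in p(M):|N_a(z)|=|N_a(a)|\}.$$
In particular, $r(M)=p(M)$ holds if $K$ is semisimple.

(ii) $M$ is rationally convex if and only if $S^{\mathbb C}a$ is closed and the isotropy group of $a$ in $K^{\mathbb C}$ is the complexification of that in $K$.

(iii) For $a\neq0$, the image of $M$ in projective space meets every algebraic hypersurface if and only if $0$ lies in the closure of $S^{\mathbb C}a$.

Disconnected groups are covered by Theorem 4.1. What we do not obtain is a finite system of inequalities for the hull. The description in Corollary 4.3 involves all covariants, and a finite one would amount to the same question for $p(M)$.

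The idea of the proof is to multiply a polynomial by many of its translates, chosen so that the product is almost semi-invariant. For a torus one can take the translates under a large finite subgroup, as in Purbhoo's work on amoebas [11]. A non-abelian connected compact group has no equidistributed sequence of finite subgroups. We use instead the designs of Gariboldi and Gigante [5], whose existence theorem extends that of Bondarenko, Radchenko and Viazovska [1] for spheres.

Section 2 contains two lemmas on compact groups. The approximation theorem is proved in section 3. In section 4 we determine the hulls of orbits, and in section 5 we characterize the rationally convex ones. Section 6 contains the projective version and some examples.

**Notation.** $E$ is a complex vector space of finite dimension and $\mathcal P$ is the algebra of holomorphic polynomials on $E$. We put $\mathbb T:=\{w\in\mathbb C:|w|=1\}$. Throughout, $K\subset\mathrm{GL}(E)$ is a compact subgroup with identity component $K^0$, Lie algebra $\mathfrak k$ and complexification $K^{\mathbb C}\subset\mathrm{GL}(E)$. The isotropy subgroup at $a\in E$ is $K_a$. Haar measures have total mass 1.

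For compact $X\subset E$ we write $\|f\|_X:=\max_X|f|$. By $P(X)$ we denote the closure of $\mathcal P$ in $C(X)$. By $R(X)$ we denote the closure of the set of all quotients $P/Q$ with $P,Q\in\mathcal P$ and $Q$ zero-free on $X$.

## 2. Preliminaries

The sets $p(X)$ and $r(X)$ are the maximal ideal spaces of $P(X)$ and $R(X)$ respectively, compare [4]. In particular, $|f(z)|\le\|f\|_X$ holds for every $z\in r(X)$ and every quotient $f=P/Q$ as above. A polynomial that is constant on $X$ is constant on $p(X)$.

A polynomial $N$ is called a *semi-invariant* of $K$ if there is a character $\chi\colon K\to\mathbb T$ with $N(kz)=\chi(k)N(z)$ for all $k\in K$, $z\in E$. We always denote by $S$ the commutator subgroup of $K^0$. It is a compact connected semisimple normal subgroup of $K$, and $K^0/S$ is a torus. Every semi-invariant of $S$ is an invariant.

**2.1 Lemma.** *Let $K$ be connected. Then every continuous map $K\to\mathbb C^*$ is homotopic to exactly one character of $K$.*

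**Proof.** The homotopy classes of such maps form the group $\mathrm{Hom}(\pi_1(K),\mathbb Z)$. The map $\pi_1(K)\to\pi_1(K/S)$ is surjective with finite kernel, since $S$ is connected and $\pi_1(S)$ is finite. The group in question therefore equals $\mathrm{Hom}(\pi_1(K/S),\mathbb Z)$. This is the character group of the torus $K/S$, and hence of $K$. $\square$

We need the following theorem of [5]. Let $Y$ be a compact connected oriented Riemannian manifold of dimension $d\ge1$ without boundary. Let $\Pi_L$ be the span of the eigenfunctions of the Laplacian with eigenvalues at most $L^2$. *Then there is a constant $C$ such that, for all $L\ge1$ and all integers $n\ge CL^d$, there are $n$ points in $Y$ over which every $f\in\Pi_L$ has the same mean value as over $Y$.*

It is essential that the next lemma controls the error of the sum, and not only that of the mean.

**2.2 Lemma.** *Let $K$ be connected and let $\mathcal F$ be a bounded subset of $C^\infty(K)$. Then for every $\varepsilon>0$ there are $n\ge1$ and $k_1,\dots,k_n\in K$ with $k_1=e$ and*
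$$\Big|\sum_{j=1}^nf(k_j)-n\int_Kf(k)\,dk\Big|\le\varepsilon\qquad\text{for all } f\in\mathcal F.$$

**Proof.** We may assume $d:=\dim K\ge1$. Endow $K$ with a bi-invariant metric. For given $L\ge 1$ choose points $k_1,\dots,k_n$ as above with $n\le CL^d+1$. Since $\Pi_L$ is translation invariant, we may arrange $k_1=e$.

Let $f_L$ be the orthogonal projection of $f$ to $\Pi_L$. The Sobolev embedding $H^d(K)\subset C(K)$ gives
$$\|f-f_L\|_K\le C_1\|f-f_L\|_{H^d}\le C_1L^{-d-1}\|f\|_{H^{2d+1}}\le C_2L^{-d-1},$$
with $C_2$ independent of $L$ and of $f\in\mathcal F$. The expression to be estimated vanishes for $f_L$, and $f-f_L$ has integral zero. For $f$ it is therefore at most $(CL^d+1)\,C_2L^{-d-1}$. This tends to $0$ as $L\to\infty$. $\square$

## 3. Approximation with semi-invariant denominators

In this section $K$ is connected and $X\subset E$ is a non-empty $K$-invariant compact set. We assume that
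$$X\text{ is connected}\qquad\text{or}\qquad K\text{ is semisimple.}\tag{$*$}$$

**3.1 Theorem.** *Let $Q\in\mathcal P$ be zero-free on $X$ and let $\varepsilon>0$. Then there exist $P\in\mathcal P$ and a semi-invariant $N$, zero-free on $X$, such that*
$$\|1-PQ/N\|_X\le\varepsilon .$$
*If $Q$ is homogeneous of positive degree, then so is $N$. In particular, the quotients with semi-invariant denominators zero-free on $X$ are dense in $R(X)$.*

**Proof.** For $x\in X$ let $\chi_x$ be the character homotopic to the map $k\mapsto Q(kx)$, see Lemma 2.1. It is locally constant in $x$. By $(*)$ it is a character $\chi$ independent of $x$. Put
$$f(k,x):=\frac{Q(kx)}{\chi(k)Q(x)}\qquad\text{for }k\in K,\ x\in X.$$
Each map $f(\cdot,x)$ is null-homotopic and takes the value 1 at $e$. It therefore has a unique continuous logarithm $F(\cdot,x)$ with $F(e,x)=0$.

For $x$ near $x_0$, the difference $F(\cdot,x)-F(\cdot,x_0)$ is the principal logarithm of $f(\cdot,x)/f(\cdot,x_0)$. Hence $F$ is continuous on $K\times X$. The same holds for all its derivatives with respect to $k$. By compactness, the functions $F(\cdot,x)$, $x\in X$, form a bounded subset of $C^\infty(K)$.

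We have $f(kl,x)=f(k,lx)f(l,x)$ for all $k,l\in K$. This implies
$$F(kl,x)=F(k,lx)+F(l,x),$$
because the difference of the two sides lies in $2\pi i\mathbb Z$, is continuous in $k$ and vanishes for $k=e$. Put $m(x):=\int_KF(k,x)\,dk$. Integration over $k$ gives $m(x)=m(lx)+F(l,x)$. Consequently the zero-free continuous function
$$g(x):=Q(x)\,e^{m(x)}$$
on $X$ satisfies
$$g(lx)=Q(lx)\,e^{m(x)}f(l,x)^{-1}=\chi(l)\,g(x).$$

Fix $0<\delta<1$. By Lemma 2.2 there are $k_1=e,k_2,\dots,k_n\in K$ such that
$$\exp\Big(\sum_{j=1}^nF(k_j,x)-n\,m(x)\Big)=1+\eta(x)\qquad\text{with}\qquad\|\eta\|_X\le\delta .$$
Define polynomials $P$ and $N$ by
$$P(z):=\prod_{j=2}^n\chi(k_j)^{-1}Q(k_jz),\qquad N(z):=\int_K\chi(l)^{-n}(PQ)(lz)\,dl .$$
Then $N$ is a semi-invariant with character $\chi^n$. For $x\in X$ we have
$$(PQ)(x)=Q(x)^n\prod_{j=1}^nf(k_j,x)=g(x)^n\big(1+\eta(x)\big).$$
Since $g(lx)^n=\chi(l)^ng(x)^n$, it follows that
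$$N(x)=g(x)^n\Big(1+\int_K\eta(lx)\,dl\Big).$$
Thus $N$ is zero-free on $X$, and
$$\|1-PQ/N\|_X\le\frac{2\delta}{1-\delta}.$$
The right hand side is at most $\varepsilon$ for small $\delta$. If $Q$ is homogeneous, then $N$ is homogeneous of degree $n\deg Q$. The last assertion follows from $\|1/Q-P/N\|_X\le\varepsilon\|1/Q\|_X$. $\square$

For the standard action of a torus, the character $\chi$ in this proof is the order of a component of the complement of the amoeba of $Q$ in the sense of [3].

**3.2 Corollary.** *A point $z\in E$ belongs to $r(X)$ if and only if*
$$N(z)\ne0\qquad\text{and}\qquad|P(z)/N(z)|\le\|P/N\|_X$$
*hold for every $P\in\mathcal P$ and every semi-invariant $N$ that is zero-free on $X$.*

**Proof.** The condition is necessary by section 2. Suppose that it holds, and that some $Q\in\mathcal P$ vanishes at $z$ but nowhere on $X$. Choose $P$ and $N$ as in Theorem 3.1 with $\varepsilon=1/2$. Then $(N-PQ)/N$ takes the value 1 at $z$ and has modulus at most $1/2$ on $X$, a contradiction. $\square$

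The following consequence says that a rationally convex set satisfying $(*)$ is orbit convex, a notion used by Heinzner [7] for invariant open sets.

**3.3 Corollary.** *Let $\xi\in\mathfrak k$, and suppose that $x$ and $\exp(i\xi)x$ lie in $X$. Then $\exp(it\xi)x\in r(X)$ for $0\le t\le1$.*

**Proof.** The holomorphic curve $\gamma(w):=\exp(w\xi)x$ is bounded on the strip $0\le\mathrm{Im}\,w\le1$ and maps its boundary into $X$. For $N$ as in Corollary 3.2 we have $N(\gamma(w))=e^{icw}N(x)$ with some $c\in\mathbb R$. Hence $(P/N)\circ\gamma$ is holomorphic and bounded on the strip, and the maximum principle applies. $\square$

**3.4 Example.** Condition $(*)$ cannot be omitted. Let $K=\mathbb T$ act on $E=\mathbb C$ and let $X$ be the union of two different circles centered at $0$. Then $r(X)=X$. The semi-invariants are the multiples of monomials, so the condition in Corollary 3.2 defines the closed annulus between the two circles. $\square$

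## 4. The rational convex hull of an orbit

Now let $K\subset\mathrm{GL}(E)$ be an arbitrary compact subgroup. By Hilbert's theorem, the algebra $\mathcal P^S$ of all $S$-invariant polynomials is finitely generated. The torus $K^0/S$ acts on it and preserves degrees. We may therefore choose generators $N_1,\dots,N_s$ that are homogeneous semi-invariants of $K^0$ of positive degree, where $s=0$ is allowed. Put
$$\pi:=(N_1,\dots,N_s)\colon E\to\mathbb C^s .$$

Since $S$ is normal in $K$, the algebra $\mathcal P^S$ is $K$-stable. Hence $K$ permutes the fibres of $\pi$. Fix $a\in E$ and put
$$M:=Ka,\qquad H:=\{k\in K:\pi(ka)=\pi(a)\}.$$
Then $H$ is a closed subgroup containing $S$ and $K_a$. The fibres of $\pi|_M$ are the sets $kHa$, $k\in K$.

**4.1 Theorem.** *For every orbit $M=Ka$ the following holds.*

(i) $r(M)=K\cdot p(Ha)$.

(ii) *A function $f\in C(M)$ belongs to $R(M)$ if and only if $f|_{kHa}\in P(kHa)$ for every $k\in K$.*

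**Proof.** Each $N_j(M)$ is contained in a finite union of circles centered at $0$, possibly of radius zero. It therefore has area zero. By the theorem of Hartogs and Rosenthal [4], the function $\overline w$ is a uniform limit on $N_j(M)$ of rational functions with poles off this set. Thus $\overline{N_j}\in R(M)$. By the Stone–Weierstrass theorem, $R(M)$ contains $\varphi\circ\pi$ for every continuous function $\varphi$ on $\pi(M)$.

(i) Let $z\in r(M)$, and let $\mu$ be a probability measure on $M$ representing evaluation at $z$ on $R(M)$. Its image under $\pi$ is multiplicative on $C(\pi(M))$, and so is a point mass. Hence $\mu$ is supported on one fibre $kHa$. This gives $z\in p(kHa)=k\cdot p(Ha)$.

Conversely, let $z\in p(kHa)$. We apply Corollary 3.2 to the semisimple group $S$ and the $S$-invariant set $M$. Let $N\in\mathcal P^S$ be zero-free on $M$. Then $N$ equals a non-zero constant $c$ on $kHa$, and hence $N(z)=c$. For every $P\in\mathcal P$ we get
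$$|P(z)/N(z)|\le\|P\|_{kHa}/|c|\le\|P/N\|_M .$$
Therefore $z\in r(M)$.

(ii) By Theorem 3.1 for $S$, every $f\in R(M)$ is a uniform limit of quotients whose denominators are constant on each fibre. This proves necessity.

Conversely, let $f$ satisfy the condition and let $\varepsilon>0$. Every point of $\pi(M)$ has a neighbourhood $U$ such that $|f-P_U|<\varepsilon$ on $M\cap\pi^{-1}(U)$ for some polynomial $P_U$. Choose a finite cover of $\pi(M)$ by such neighbourhoods and a subordinate partition of unity $(\varphi_U)$. Then $\sum_U(\varphi_U\circ\pi)P_U$ belongs to $R(M)$ and differs from $f$ by less than $\varepsilon$. $\square$

For the rest of this section $K$ is connected. Denote by $N_a$ the product of all $N_j$ with $N_j(a)\ne0$, the empty product being 1.

**4.2 Theorem.** *The uniform algebra $R(M)$ is generated by the polynomials and the single function $1/N_a$. Furthermore,*
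$$r(M)=\{z\in p(M):|N_a(z)|=|N_a(a)|\}.$$

**Proof.** Let $N$ be a semi-invariant with $N(a)\ne0$. Then $N\in\mathcal P^S$, and $N$ is a linear combination of monomials in $N_1,\dots,N_s$ having the same character as $N$. One of these monomials, say $N'$, does not vanish at $a$. It divides a power of $N_a$. As the characters agree, there is a constant $c\ne0$ with $N=cN'$ on $M$, and hence on $p(M)$. The first assertion now follows from Theorem 3.1.

The modulus of $N_a$ is constant on $M$. Since $N_a$ and $1/N_a$ belong to $R(M)$, it is constant on $r(M)$.

Conversely, let $z\in p(M)$ satisfy $|N_a(z)|=|N_a(a)|$. We have $|N_j(z)|\le|N_j(a)|$ for all $j$, so equality holds for all $j$. For $N$ as above this gives $|N(z)|=|N(a)|\neq0$. Hence
$$|P(z)/N(z)|\le\|P\|_M/|N(a)|=\|P/N\|_M$$
for every $P\in\mathcal P$. Corollary 3.2 yields $z\in r(M)$. $\square$

By a *covariant* we mean a $K$-equivariant polynomial map $\Phi\colon E\to W$, where $W$ is an irreducible unitary $K$-module.

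**4.3 Corollary.** *A point $z$ belongs to $r(M)$ if and only if $\|\Phi(z)\|\le\|\Phi(a)\|$ holds for every covariant $\Phi\colon E\to W$, with equality whenever $\dim W=1$.*

**Proof.** We first show that the inequalities alone define $p(M)$. They hold on $p(M)$, because $\|\Phi\|$ is constant on $M$ and is a supremum of moduli of polynomials.

Suppose that they hold at $z$. By orthogonal decomposition they then hold for reducible $W$ as well. For $P\in\mathcal P$ and an integer $t\ge1$, let $\Phi(x)\in L^2(K)$ be the function $k\mapsto P(k^{-1}x)^t$. This is an equivariant polynomial map into a finite-dimensional submodule of $L^2(K)$. Hence
$$\int_K|P(kz)|^{2t}\,dk\le\int_K|P(ka)|^{2t}\,dk .$$
Taking roots and letting $t\to\infty$ gives $|P(z)|\le\|P\|_M$. So $z\in p(M)$.

The covariants with $\dim W=1$ are the semi-invariants. For these, equality is clearly necessary for $z\in r(M)$. It is sufficient by Theorem 4.2. $\square$

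**4.4 Corollary.** *The following conditions are equivalent.*

(i) $r(M)=p(M)$.

(ii) $R(M)=P(M)$.

(iii) *There is a semi-invariant $N$ with $N(a)\ne0$ such that $NN_a$ is $K$-invariant.*

*They are satisfied if $H^1(M,\mathbb R)=0$, and in particular if $K$ is semisimple.*

**Proof.** Let $\chi$ be the character of $N_a$.

(i) $\Longrightarrow$ (iii). The polynomial $N_a$ has no zero on the maximal ideal space of $P(M)$. Hence there is a $P\in\mathcal P$ with $\|1-PN_a\|_M<1$. Put $N(z):=\int_K\chi(k)P(kz)\,dk$. Then $N$ is a semi-invariant, and $NN_a$ is the average of $PN_a$ over $K$. This average is invariant and does not vanish at $a$.

(iii) $\Longrightarrow$ (ii). On $M$ the function $1/N_a$ is a multiple of $N$. Now apply Theorem 4.2.

(ii) $\Longrightarrow$ (i) follows by passing to maximal ideal spaces.

Finally, suppose $\chi\ne1$. Then $k\mapsto N_a(ka)$ has non-zero winding number along some loop in $K$. So $N_a$ has non-zero winding number along some loop in $M$, and $H^1(M,\mathbb R)\neq0$. If this group vanishes, we thus have $\chi=1$, and (iii) holds with $N=1$. $\square$

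## 5. Rationally convex orbits

We use the theorem of Gichev and Latypov [6] in the following form. *For a compact subgroup $L\subset\mathrm{GL}(E)$, the orbit $La$ is polynomially convex if and only if $L^{\mathbb C}a$ is closed and $(L^{\mathbb C})_a=(L_a)^{\mathbb C}$.* In that case every representative function on $L/L_a$ is the restriction of a polynomial, so that $P(La)=C(La)$. Compare also Izzo [8] for general invariant uniform algebras.

**5.1 Theorem.** *For every orbit $M=Ka$ the following conditions are equivalent.*

(i) *$M$ is rationally convex.*

(ii) *$Ha$ is polynomially convex.*

(iii) $R(M)=C(M)$.

*If $K$ is connected, they are also equivalent to*

(iv) *$S^{\mathbb C}a$ is closed in $E$, and $(K^{\mathbb C})_a=(K_a)^{\mathbb C}$.*

**Proof.** (i) $\Longrightarrow$ (ii). By Theorem 4.1 we have $p(Ha)\subset M$. Since $\pi$ is constant on $p(Ha)$, this set equals $Ha$.

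(ii) $\Longrightarrow$ (iii). We have $P(kHa)=C(kHa)$ for all $k\in K$. Now apply Theorem 4.1(ii).

(iii) $\Longrightarrow$ (i) follows by passing to maximal ideal spaces.

(ii) $\Longleftrightarrow$ (iv). Let $K$ be connected and let $\chi_j$ be the character of $N_j$. Then $H$ is the common kernel of those $\chi_j$ for which $N_j(a)\ne0$. By the polar decomposition $K^{\mathbb C}=K\exp(i\mathfrak k)$, the group $H^{\mathbb C}$ is the common kernel of their holomorphic extensions. It follows that $(H^{\mathbb C})_a=(K^{\mathbb C})_a$ and $H_a=K_a$. By [6], it remains to show that $H^{\mathbb C}a$ is closed if and only if $S^{\mathbb C}a$ is closed.

The fibre of $\pi$ through $a$ contains exactly one closed $S^{\mathbb C}$-orbit $O$, and $O$ lies in the closure of $S^{\mathbb C}a$. The group $H^{\mathbb C}$ preserves this fibre and normalizes $S^{\mathbb C}$. So it preserves $O$, and $O$ is also an $H^{\mathbb C}$-orbit. Hence each of the two orbits of $a$ is closed if and only if $a\in O$. $\square$

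## 6. Projective hypersurfaces and some examples

In this section $K$ is connected.

**6.1 Theorem.** (i) *Let $Y\subset\mathbb P(E)$ be compact and $K$-invariant, and suppose that $Y$ is connected or $K$ is semisimple. If some algebraic hypersurface is disjoint from $Y$, then so is some $K^{\mathbb C}$-invariant algebraic hypersurface.*

(ii) *For $a\ne0$, the orbit $K[a]\subset\mathbb P(E)$ meets every algebraic hypersurface if and only if $0$ lies in the closure of $S^{\mathbb C}a$.*

**Proof.** (i) Choose a $K$-invariant Hilbert norm on $E$, and let $X$ be the set of all unit vectors lying over $Y$. Then $X$ satisfies $(*)$. Apply Theorem 3.1 to a homogeneous equation $Q$ of the given hypersurface. The resulting semi-invariant $N$ defines the required hypersurface.

(ii) The origin lies in the closure of $S^{\mathbb C}a$ if and only if $\pi(a)=0$. If $N_j(a)\ne0$ for some $j$, then the hypersurface $\{N_j=0\}$ is disjoint from $K[a]$. If $\pi(a)=0$, then every homogeneous semi-invariant of positive degree vanishes at $a$. By the proof of (i), no hypersurface can then be disjoint from $K[a]$. $\square$

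**6.2 Example.** Let $K$ be the connected isotropy group at the origin of an irreducible bounded symmetric domain in its circular realization. In the tube type case $\mathcal P^S$ is generated by the generic norm $N$, and otherwise $\mathcal P^S=\mathbb C$. Theorem 4.2 gives $r(M)=\{z\in p(M):|N(z)|=|N(a)|\}$ in the first case and $r(M)=p(M)$ in the second. This is the situation studied in [9] and [10]. $\square$

**6.3 Example.** Let $\mathrm{SU}(n)$ act on $\mathbb C^{n\times n}$ by conjugation. Let $a$ be upper triangular with diagonal part $b$. Conjugation of $a$ by $\mathrm{diag}(w^n,\dots,w)$, $0<|w|\le1$, defines an analytic disc with boundary in $M$ and center $b$. Hence $b\in p(M)=r(M)$.

By Schur's triangularization we obtain the following statement. *If $a$ is any matrix and $b$ is a normal matrix with the same characteristic polynomial, then for every polynomial function $Q$ on $\mathbb C^{n\times n}$ there is a unitary $u$ with $Q(uau^*)=Q(b)$.* $\square$

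**6.4 Example.** Let $\mathrm U(2)\times\mathrm U(2)$ act on pairs of $2\times2$-matrices by $(x,y)\mapsto(uxv^*,uyv^*)$, and let $a=(1,b)$. Since $\det x$ is $S$-invariant, every element of $H$ satisfies $\det u=\det v$ and so acts as an element of $S$. Therefore
$$Ha=\{(w,wc):w\in\mathrm{SU}(2),\ c\text{ unitarily conjugate to }b\}.$$

With the Hilbert–Schmidt norm put
$$B:=\{c:\mathrm{tr}\,c=\mathrm{tr}\,b,\ \det c=\det b,\ \|c\|\le\|b\|\}.$$
The unitary conjugacy class of $b$ is the part of $B$ where $\|c\|=\|b\|$. By the maximum principle its polynomial convex hull is $B$. Furthermore, $\mathrm{SU}(2)$ is polynomially convex, and $(w,c)\mapsto(w,wc)$ is a polynomial automorphism of $\mathrm{SL}(2,\mathbb C)\times\mathbb C^{2\times2}$. Theorem 4.1 now gives
$$r(M)=\{(w,wc):w\in\mathrm U(2),\ c\in B\}.\qquad\square$$

**6.5 Example.** Let $K=\mathrm{SU}(2)$ act by substitution on the space $E\cong\mathbb C^6$ of pairs consisting of a linear and a cubic form in $x,y$. Put $a:=(x,x^2y)$. The isotropy group of $a$ in $\mathrm{SL}(2,\mathbb C)$ is trivial, so $M$ is a totally real 3-sphere.

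The substitution $(x,y)\mapsto(wx,y/w)$ takes $a$ to $wa$. Hence $0\in p(M)=r(M)$, that is, every polynomial attains on $M$ its value at the origin. This shows that the first condition in Theorem 5.1(iv) does not follow from the second. $\square$
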